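\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools}
\usepackage[margin=28mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb Z_{\ge0}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ba}{\mathbf a}
\newcommand{\sg}[1]{\langle #1\rangle}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}
\title[Fake Gaussian products]{Counterexamples and positivity for\texorpdfstring{\\}{} fake Gaussian products}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
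\begin{abstract}
We disprove the conjecture of Gatzweiler and Krattenthaler that a
polynomial of the form
$\prod_{i=1}^n\bigl((1-q^{m+i})/(1-q^i)\bigr)^{a_i}$ has nonnegative
coefficients once $m\ge n$. The counterexamples have five factors and
reach $m$ of order $n^{4/3}$, so no linear lower bound on $m$ repairs the
statement. We also prove that a linear bound does suffice for two
principal classes of exponent sequences. If the product is a polynomial for
every $m$, as in Stanton's conjecture, then it is the Hilbert series of an
Artinian weighted complete intersection for all $m\ge2n-1$. No symmetry
of the exponents is needed. If the exponents are unimodal, the same holds
for each $m\ge6n-1$ at which the product is a polynomial. The known general
bound is quadratic in $n$. Both proofs use Kneser's theorem to find a
large periodic subset of a semigroup, and compare it with the weights by
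a harmonic sum in the first case and by level sets in the second.
\end{abstract}
\maketitle

\section{Introduction}
For a nonzero sequence $\ba=(a_1,\ldots,a_n)$ of nonnegative integers and
an integer $m\ge0$, put
\[
 G_{\ba,m}(q)=\prod_{i=1}^n\left(\frac{1-q^{m+i}}{1-q^i}\right)^{a_i}.
\]
The choice $\ba=(1,\ldots,1)$ gives the Gaussian coefficient
$\qbin{m+n}{n}$. Call $\ba$ \emph{fake Gaussian} if $G_{\ba,m}$ is a
polynomial for every $m\ge0$. Stanton~\cite[Conjecture~1]{Stanton}
conjectured that these polynomials have nonnegative coefficients when
$\ba$ is fake Gaussian and symmetric. Gatzweiler and Krattenthaler
\cite[Conjecture~4]{GK} proposed that both hypotheses can be discarded
for $m\ge n$:
\begin{equation}\label{eq:conj}
 m\ge n\quad\text{and}\quad G_{\ba,m}\in\ZZ[q]
 \qquad\Longrightarrow\qquad G_{\ba,m}\in\NN[q].
\end{equation}

Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida~\cite{GLY} proved both
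conjectures for
\[
 m>2n\left\lfloor\frac n2\right\rfloor-2,
\]
using a semigroup criterion for regular sequences in weighted polynomial
rings. Yang and Zhong~\cite{YZ} verified that criterion for polynomial
quotients of two Gaussian coefficients with a common upper index, and
thereby proved~\cite[Conjecture~1]{GK}. Their theorem gives
\eqref{eq:conj} when $\ba$ is the indicator function of an interval.
Our first result shows that \eqref{eq:conj} is false in general, and stays
false when $m\ge n$ is replaced by $m\ge Cn$ for any constant $C$.

\begin{theorem}\label{thm:false}
For infinitely many $n$ there are a sequence $\ba\in\{0,1\}^n$ with
exactly five nonzero entries and an integer
\[
 m>\max\{n,\ n^{4/3}/13\}
\]
such that $G_{\ba,m}$ is a polynomial with a coefficient equal to $-1$.
\end{theorem}

A small counterexample, with $n=208$ and $m=247$, is the polynomial
\begin{equation}\label{eq:small}
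 \frac{(1-q^{282})(1-q^{294})(1-q^{338})(1-q^{416})(1-q^{455})}
      {(1-q^{35})(1-q^{47})(1-q^{91})(1-q^{169})(1-q^{208})},
\end{equation}
in which $q^{294}$ has coefficient $-1$.

Our second result recovers a linear bound under further hypotheses on
$\ba$. In particular, once $m\ge2n-1$, symmetry can be removed from
Stanton's conjecture, whereas by Theorem~\ref{thm:false} the two
hypotheses cannot be removed together.

\begin{theorem}\label{thm:main}
Suppose that $G_{\ba,m}$ is a polynomial and that one of the following
holds.
\begin{enumerate}
\item[(i)] The sequence $\ba$ is fake Gaussian, and $m\ge2n-1$.
\item[(ii)] The sequence $\ba$ is unimodal, and $m\ge6n-1$.
\item[(iii)] The sequence $\ba$ is unimodal, $a_i=0$ for $i\le n/2$, and
$m\ge n$.
\item[(iv)] For some integer $\Lambda\ge1$ we have
$\max_ia_i\le\Lambda\min_ia_i$ and $m\ge(6\Lambda-4)n-1$.
\end{enumerate}
Then $G_{\ba,m}\in\NN[q]$. Moreover, $G_{\ba,m}$ is the Hilbert series of
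an Artinian weighted complete intersection with $a_i$ variables of weight
$i$ and $a_i$ equations of degree $m+i$, for $1\le i\le n$.
\end{theorem}

Theorem~\ref{thm:main} follows from two statements about multisets of
integers, in which the degrees need not be a translate of the weights.
We write $[u,v]$ for an interval of integers and $\sg S$ for the additive
monoid generated by $S$. If $W$ is a multiset and $X\subseteq\ZZ$, then
$W(X)$ is the number of members of $W$ in $X$, counted with multiplicity.
For finite nonempty multisets $W,V$ of positive integers, consider the
conditions
\begin{align}
 V(d\ZZ)&\ge W(d\ZZ)&&\text{for every integer }d\ge1,\label{eq:D}\\
 V(\sg S)&\ge W(\sg S)&&\text{for every nonempty set $S$ of members of $W$.}
 \label{eq:H}
\end{align}

\begin{theorem}\label{thm:balanced}
Let $W,V$ satisfy \eqref{eq:D}, and let $n\ge\max W$ and $\Lambda\ge1$ be
integers. Suppose that
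\begin{equation}\label{eq:balanced}
 W(d\ZZ)\le\Lambda\,V(\rho+d\ZZ)\qquad(d\ge1,\ \rho\in\ZZ).
\end{equation}
If $\min V\ge(6\Lambda-4)n$, then \eqref{eq:H} holds.
\end{theorem}

\begin{theorem}\label{thm:nested}
Let $I_1\supseteq\cdots\supseteq I_T$ and $J_1\supseteq\cdots\supseteq J_T$
be nonempty integer intervals with $I_1\subseteq[1,n]$ and $|I_t|=|J_t|$
for every $t$. Let $W$ and $V$ be the multiset unions of the $I_t$ and of
the $J_t$, and suppose that they satisfy \eqref{eq:D}. Then \eqref{eq:H}
holds if $\min V\ge6n$. It also holds if $\min V>n$ and
$|I_1|\le\min I_1$.
\end{theorem}

For a single pair of intervals, \cite[Theorem~1.2]{YZ} needs only
$\min V>n$. The difficulty in Theorem~\ref{thm:nested} is that
\eqref{eq:D} is assumed for the unions and may fail for the individual
pairs. We do not settle Stanton's conjecture for $m<2n-1$, and we do not
know whether $m\ge n$ suffices in parts (i) and (ii) of
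Theorem~\ref{thm:main}.

In both proofs, Kneser's theorem provides a union of residue classes
whose large members lie in $\sg S$. For Theorem~\ref{thm:balanced}, this
bounds the multiplicity of a weight $x$ by a quantity of order $1/x$, and
we sum over blocks of harmonic mass at most one. For
Theorem~\ref{thm:nested}, each long interval has a large surplus. We spend
that surplus on pairing every short $J_t$ with a smaller interval of
weights, all of whose members have multiples in $J_t$.

Section~\ref{sec:algebra} recalls the algebraic criterion, and
Section~\ref{sec:estimates} contains three estimates.
Section~\ref{sec:positive} proves Theorems~\ref{thm:main}--\ref{thm:nested}
and applies them to products of Gaussian coefficients.
Section~\ref{sec:negative} constructs the counterexamples and can be read
directly after Section~\ref{sec:algebra}.

\section{Algebraic reduction}\label{sec:algebra}
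For finite multisets $W,V$ of positive integers of the same size, set
\[
 Q_{V,W}(q)=\frac{\prod_{v\in V}(1-q^v)}{\prod_{w\in W}(1-q^w)}.
\]
Its order of vanishing at a primitive $d$th root of unity is
$V(d\ZZ)-W(d\ZZ)$. Hence $Q_{V,W}$ is a polynomial exactly when
\eqref{eq:D} holds. If $W$ contains $a_i$ copies of $i$ and $V=W+m$, then
$Q_{V,W}=G_{\ba,m}$.

\begin{proposition}[{\cite[Propositions~3.3 and~3.6]{GLY}}]\label{prop:ci}
Let $|W|=|V|$, and let $R$ be a polynomial ring over $\CC$ whose variables
have the multiset of weights $W$. There is a homogeneous regular sequence
in $R$ with multiset of degrees $V$ if and only if \eqref{eq:H} holds.
The quotient by such a sequence is Artinian and has Hilbert series
$Q_{V,W}$, which therefore lies in $\NN[q]$.
\end{proposition}

In~\cite{GLY} the condition reads $V(\sg{W'})\ge|W'|$ for all
submultisets $W'$ of $W$. This follows from \eqref{eq:H} because
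$|W'|\le W(\sg{W'})$. Conversely, it gives \eqref{eq:H} when $W'$ consists
of all members of $W$ in $\sg S$. Arithmetic conditions of this kind go
back to Friedlander and Halperin~\cite{FH}. For the Hilbert series of a
complete intersection, see~\cite[Corollary~3.3]{Stanley}.

\section{Periodic and interval estimates}\label{sec:estimates}
Throughout this section, $\Gamma$ is a submonoid of $\NN$. A subset of an
abelian group is \emph{aperiodic} if no nonzero translation preserves it.
Kneser's theorem~\cite[Theorem~1]{DeVos} implies that
$|A+B|\ge|A|+|B|-1$ for finite nonempty sets $A,B$ with aperiodic sum.
If $A_1+\cdots+A_p$ is aperiodic, then so are its partial sums, and
induction gives
\begin{equation}\label{eq:kneser}
 |A_1+\cdots+A_p|\ge1+\sum_{j=1}^p(|A_j|-1).
\end{equation}

The use of Kneser's theorem modulo an element of a semigroup appears in
Dixmier's work on the Frobenius problem~\cite{Dixmier} and, for the present
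positivity questions, in~\cite[Section~3]{YZ}. We need it for unequal
summands.

\begin{lemma}[A periodic subset]\label{lem:periodic}
Let $\mu\in\Gamma$ and $b$ be positive integers. Let $B_1,\ldots,B_p$ be
finite subsets of $\Gamma$, each containing $0$, such that
\[
 \max B_1+\cdots+\max B_p\le b+\mu-1.
\]
Then there are a positive divisor $g$ of $\mu$ and a union
$E\supseteq g\ZZ$ of $\kappa$ residue classes modulo $g$ with
\[
 \{y\in E:y\ge b\}\subseteq\Gamma,\qquad
 \kappa\ge1+\sum_{j=1}^p\bigl(|B_j\bmod g|-1\bigr).
\]
\end{lemma}
\begin{proof}
Put $E=B_1+\cdots+B_p+\mu\ZZ$, and let $g\ZZ$ be the group of translations
preserving $E$. Then $g\mid\mu$, and $g\ZZ\subseteq E$ since $0\in E$.
The image of $E$ in $\ZZ/g\ZZ$ is aperiodic, so \eqref{eq:kneser} gives
the bound on $\kappa$.

Let $y\in E$ with $y\ge b$. Write $y=x+i\mu$, where
$x\in B_1+\cdots+B_p$ and $i\in\ZZ$. As $x\le b+\mu-1$, we have
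$i\mu>-\mu$. Thus $i\ge0$ and $y\in\Gamma$.
\end{proof}

\begin{lemma}[Harmonic blocks]\label{lem:blocks}
For each integer $K\ge2$ there are integers
$K=K_0>K_1>\cdots>K_h=1$ such that
\[
 \sum_{k=K_{j+1}}^{K_j-1}\frac1k\le1\quad(0\le j<h),
 \qquad \sum_{j=1}^{h-1}K_j\le K.
\]
\end{lemma}
\begin{proof}
For $K\le5$, take $(2,1)$, $(3,2,1)$, $(4,2,1)$ and $(5,3,2,1)$.
For $K\ge6$, put $K_1=\lfloor K/2\rfloor\ge3$ and continue with the
sequence already constructed for $K_1$. The sum
$\sum_{k=u}^{2u}1/k$ decreases with $u$ and equals $19/20$ at $u=3$.
Since $K-1\le2K_1$, the new block satisfies the first inequality.
By induction, $\sum_{j=1}^{h-1}K_j\le2K_1\le K$.
\end{proof}

\subsection{Short intervals}
Let $S\subseteq\Gamma$ be a finite nonempty set of positive integers.
Call an interval $J$ \emph{saturated for $S$} if
$g\ZZ\cap J\subseteq\Gamma$ for some positive common divisor $g$ of the
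members of $S$. The next lemma is modelled on~\cite[Lemma~4.1]{YZ} and the
count that follows it. It assumes nothing about the multiples of integers
below $\min S$, and it gives a strict inequality that we will need.

\begin{lemma}\label{lem:short}
Suppose that $s=|S|\ge2$ and that $a=\min S$, $M=\max S$ satisfy $M<2a$.
Let $J=[b,b+r-1]$, where $b>M$ and $1\le r\le a$, contain a multiple of
every integer in $[a,M]$. If $J$ is not saturated for $S$, then
\[
 |\Gamma\cap J|\ge s,
\]
and the inequality is strict when $s\ge3$.
\end{lemma}
\begin{proof}
Each $d\in[a,M]$ has exactly one multiple $p_dd$ in $J$, and $p_d\ge2$.
Put $p=p_M$. If $p_a=p$, then all sums of $p$ members of $S$ lie in
$[pa,pM]\subseteq J$. There are at least $p(s-1)+1\ge s+1$ such sums.

Otherwise, let $d$ be the largest integer in $[a,M-1]$ with $p_d\ne p$.
Both $p_dd$ and $p(d+1)$ lie in $J$. If $p_d<p$, they would differ by at
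least $d+p>r$. Hence $p_d\ge p+1$, and
\[
 r-1\ge(p+1)d-p(d+1)\ge a-p.
\]
Thus $a-r\le p-1$.

Since $pM\le b+a-1$, Lemma~\ref{lem:periodic} applies with $\mu=a$ and $p$
copies of $S\cup\{0\}$. Let $g$ be the resulting divisor of $a$, and put
$\eta=a/g$ and $c=|S\bmod g|$. If $c=1$, then $J$ is saturated for $S$;
so $c\ge2$. The members of $S$ are distinct modulo $a$, whence
$s\le c\eta$. The interval $[b,b+a-1]$ contains at least
$\eta(1+p(c-1))$ members of $\Gamma$, and at most $p-1$ of them lie outside
$J$. Therefore
\[
 |\Gamma\cap J|\ge\eta\bigl(1+p(c-1)\bigr)-(p-1)
 =c\eta+(p-1)\bigl(\eta(c-1)-1\bigr).
\]
Finally, $\eta(c-1)\ge c\eta/2\ge s/2$. The last summand is consequently
nonnegative, and it is positive if $s\ge3$.
\end{proof}

\section{The semigroup theorems and positivity}\label{sec:positive}
In the first two proofs we fix a nonempty set $S$ of members of $W$ and
write
\[
 \Gamma=\sg S,\qquad \mu=\min S\le n.
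\]
The goal is $V(\Gamma)\ge W(\Gamma)$.

\subsection{Comparable residue counts}
\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Apply Lemma~\ref{lem:blocks} with $K=\lfloor n/\mu\rfloor+1$, and put
\[
 B_j=\{0\}\cup\{x\in\Gamma:K_{j+1}\mu\le x<K_j\mu,\ x\le n\}
 \qquad(0\le j<h).
\]
These sets cover $\Gamma\cap[0,n]$. Since $K\mu\le n+\mu$,
\[
 \sum_{j=0}^{h-1}\max B_j\le n+\sum_{j=1}^{h-1}(K_j\mu-1)\le2n+\mu-1.
\]
Let $b=(6\Lambda-4)n$. As $2n+\mu-1\le3n$, we have
\[
 (2\Lambda-1)(2n+\mu-1)\le2n+\mu-1+(2\Lambda-2)3n=b+\mu-1.
\]
We may therefore apply Lemma~\ref{lem:periodic} to $2\Lambda-1$ copies of
each $B_j$. We obtain $g\mid\mu$ and $\kappa$ classes modulo $g$,
including $g\ZZ$, whose members from $b$ onward lie in $\Gamma$. Here
\begin{equation}\label{eq:kappa}
 \kappa\ge1+(2\Lambda-1)\Sigma,\qquad
 \Sigma=\sum_{j=0}^{h-1}\bigl(|B_j\bmod g|-1\bigr).
\end{equation}
If $\Sigma=0$, then $\Gamma\subseteq g\ZZ$. Since $\min V\ge b$,
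condition \eqref{eq:D} gives
\begin{equation}\label{eq:one-class}
 W(\Gamma)\le W(g\ZZ)\le V(g\ZZ)\le V(\Gamma).
\end{equation}
Assume from now on that $\Sigma\ge1$, and put
$U=\Lambda V(\Gamma)/\kappa$ and $\eta=\mu/g$.

Summing \eqref{eq:balanced} over the $\kappa$ classes modulo $g$ gives
\begin{equation}\label{eq:zero-class}
 W(g\ZZ)\le U.
\end{equation}
Next let $x$ be a positive member of $\Gamma$. The interval $[b,b+x-1]$
contains at least $\kappa\eta\lfloor x/\mu\rfloor$ members $y$ of
$\Gamma$. They are distinct modulo $x$, and every member of $V$ congruent
to such a $y$ belongs to $y+x\NN\subseteq\Gamma$. Summing
\eqref{eq:balanced}, with $d=x$, over these classes yields
\begin{equation}\label{eq:point}
 W(\{x\})\le W(x\ZZ)\le\frac{U}{\eta\lfloor x/\mu\rfloor}.
\end{equation}

Fix $j$ and a nonzero class $C$ modulo $g$. Each interval
$[k\mu,(k+1)\mu-1]$ contains exactly $\eta$ members of $C$. By
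\eqref{eq:point} and Lemma~\ref{lem:blocks},
\[
 W(B_j\cap C)\le\sum_{k=K_{j+1}}^{K_j-1}\eta\cdot\frac{U}{\eta k}\le U.
\]
There are exactly $\Sigma$ pairs $(j,C)$ for which $B_j\cap C$ is
nonempty. Together with \eqref{eq:zero-class}, this gives
\[
 W(\Gamma)\le(1+\Sigma)U=\frac{\Lambda(1+\Sigma)}{\kappa}\,V(\Gamma).
\]
By \eqref{eq:kappa}, we have
$\kappa-\Lambda(1+\Sigma)\ge(\Lambda-1)(\Sigma-1)\ge0$, and the theorem
follows.
\end{proof}

\begin{remark}
The linear order of the bound in Theorem~\ref{thm:balanced} is optimal,
even for $\Lambda=1$ and $|W|=|V|$. Let $n=12L$ and $V=[L,13L-1]$. Form $W$
from $[1,n]$ by replacing the two members $y,6y$ with $2y,3y$ for every
$y\in[L+1,2L]$. No replacement increases the number of multiples of any
$d$, because $\gcd(2y,3y)=y$ and $\operatorname{lcm}(2y,3y)=6y$. Thus
$W(d\ZZ)\le\lfloor n/d\rfloor\le V(\rho+d\ZZ)$ for all $d$ and $\rho$.
However, $W$ has $11L$ members greater than $2L$, whereas $V$ has only
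$11L-1$. So \eqref{eq:H} fails, although $\min V=n/12$.
\end{remark}

\subsection{Nested intervals}
\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Put $I_t=J_t=\varnothing$ for $t>T$. Let $e$ be the number of indices $t$
with $|I_t|>\mu$, so that these indices are $1,\ldots,e$. Put
$s=|\Gamma\cap I_{e+1}|$.

We first show that either the desired inequality holds or
\begin{equation}\label{eq:long}
 |\Gamma\cap J_t|-|\Gamma\cap I_t|\ge s+1\qquad(1\le t\le e).
\end{equation}
There is nothing to prove if $e=0$, as happens when $|I_1|\le\min I_1$.
Otherwise $\min V\ge6n$. Apply Lemma~\ref{lem:periodic} with $b=6n$ and
six copies of $B=\Gamma\cap[0,n]$, and put $c=|B\bmod g|$. If $c=1$, then
$\Gamma\subseteq g\ZZ$, and \eqref{eq:one-class} finishes the proof.
If $c\ge2$, then $\kappa\ge6c-5\ge3c+1$. For $t\le e$, the integer
$u=\lfloor|I_t|/g\rfloor$ satisfies $u\ge\mu/g\ge1$. Hence
\[
 |\Gamma\cap J_t|\ge u(3c+1),\qquad
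 |\Gamma\cap I_t|\le(u+1)c\le2uc,\qquad
 s\le(\mu/g)c\le uc.
\]
These three inequalities give \eqref{eq:long}, which we now assume.

The numbers of multiples of $d$ in two intervals of equal length differ by
at most one. Removing the first $e$ pairs from \eqref{eq:D} therefore
leaves
\begin{equation}\label{eq:defect}
 \sum_{t>e}\bigl(|d\ZZ\cap J_t|-|d\ZZ\cap I_t|\bigr)\ge-e
 \qquad(d\ge1).
\end{equation}
For $t>e$, put $S_t=\Gamma\cap I_{t+e}$. We claim that, if $S_t$ is
nonempty, then $J_t$ contains a multiple of every
$d\in[\min S_t,\max S_t]$. Such a $d$ lies in each of the $t$ intervals
$I_{e+1},\ldots,I_{t+e}$, so \eqref{eq:defect} gives
$\sum_{j>e}|d\ZZ\cap J_j|\ge t-e$. Each summand is at most one, because
$|J_j|\le\mu\le d$. As the $J_j$ are nested, the first $t-e$ summands must
equal one. This proves the claim. We also have
\[
 \max S_t<2\min S_t,\qquad |J_t|\le\min S_t,\qquad \min J_t>\max S_t.
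\]
Thus Lemma~\ref{lem:short} applies to $S_t$ and $J_t$ whenever
$|S_t|\ge2$.

We next prove
\begin{equation}\label{eq:short-sum}
 \sum_{t>e}\bigl(|\Gamma\cap J_t|-|S_t|\bigr)\ge-e.
\end{equation}
We may suppose that the summand at some index $t_1$ is negative. By the
claim, $|S_{t_1}|\ge2$, so $J_{t_1}$ is saturated for $S_{t_1}$ by
Lemma~\ref{lem:short}. Let $t_0\in[e+1,t_1]$ be the least index for which
$J_{t_0}$ is saturated for $S_{t_0}$, and let $d$ be a common divisor
witnessing this. For $t\ge t_0$, we have $S_t\subseteq d\ZZ\cap I_t$ and
$d\ZZ\cap J_t\subseteq\Gamma$, whence
\begin{equation}\label{eq:compare}
 |\Gamma\cap J_t|-|S_t|\ge|d\ZZ\cap J_t|-|d\ZZ\cap I_t|.
\end{equation}

Now let $e<t<t_0$, and suppose that $|S_t|=2$. Then $S_t=S_{t_1}$; write
this set as $\{a,M\}$ with $a<M$. The interval $J_{t_1}$ contains multiples
of both $a$ and $M$ but at most one member of $\Gamma$. So it contains a
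common multiple $y$. By the two-generator case of the Frobenius problem,
every multiple of $\gcd(a,M)$ greater than $\operatorname{lcm}(a,M)-a-M$
belongs to $\sg{a,M}$. Since $y\in J_t$ and $|J_t|\le a$, all members of
$J_t$ exceed $y-a$. Hence $J_t$ is saturated for $S_t$, contrary to the
choice of $t_0$. It follows that $|S_t|\ge3$. By Lemma~\ref{lem:short}, the
left side of \eqref{eq:compare} is then at least one, while its right side
is at most one. Thus \eqref{eq:compare} holds for all $t>e$, and
\eqref{eq:short-sum} follows from \eqref{eq:defect}.

Each of $I_{e+1},\ldots,I_{2e}$ contains at most $s$ members of $\Gamma$,
so
\[
 \sum_{t>e}|\Gamma\cap I_t|\le es+\sum_{t>e}|S_t|.
\]
Combining this with \eqref{eq:long} and \eqref{eq:short-sum}, we obtain
\[
 V(\Gamma)-W(\Gamma)\ge e(s+1)-es-e=0.\qedhere
\]
\end{proof}

\subsection{Positivity}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
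Let $W$ contain $a_i$ copies of $i$, and let $V=W+m$. Then
$\min V\ge m+1$, and polynomiality gives \eqref{eq:D}. By
Proposition~\ref{prop:ci}, it suffices to verify \eqref{eq:H}.

In case (i), condition \eqref{eq:D} holds with $W+m'$ in place of $V$ for
every $m'\ge0$. Each residue class modulo $d$ therefore contains at least
$W(d\ZZ)$ members of $W$, and the same is true of the translate $V$. So
Theorem~\ref{thm:balanced} applies with $\Lambda=1$. In case (iv), it
applies because
\[
 W(d\ZZ)\le\lfloor n/d\rfloor\max_ia_i
 \le\Lambda\lfloor n/d\rfloor\min_ia_i\le\Lambda\,V(\rho+d\ZZ).
\]
In cases (ii) and (iii), the sets $I_t=\{i:a_i\ge t\}$, for
$1\le t\le\max_ia_i$, are nested intervals with multiset union $W$.
Apply Theorem~\ref{thm:nested} with $J_t=I_t+m$. In case (iii), its second
alternative holds since $|I_1|\le\lceil n/2\rceil\le\min I_1$.
\end{proof}

Taking reflected intervals in place of translated ones extends the
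quotients of~\cite{YZ}, in a linear range, to any number of factors.

\begin{corollary}
Let $N,k_1,\ldots,k_T,\ell_1,\ldots,\ell_T$ be integers with
$0\le\ell_i<k_j\le(N+1)/7$ for all $i,j$. If
\[
 \prod_{t=1}^T\qbin N{k_t}\bigg/\prod_{t=1}^T\qbin N{\ell_t}
\]
is a polynomial, then it has nonnegative coefficients.
\end{corollary}
\begin{proof}
Arrange that $\ell_1\le\cdots\le\ell_T$ and $k_1\ge\cdots\ge k_T$. The
quotient is $Q_{V,W}$ for the nested intervals $I_t=[\ell_t+1,k_t]$ and
$J_t=[N-k_t+1,N-\ell_t]$. Since $\min V=N+1-k_1\ge6k_1$,
Theorem~\ref{thm:nested} and Proposition~\ref{prop:ci} apply.
\end{proof}

\section{Negative coefficients}\label{sec:negative}
If $\alpha,\beta$ are coprime positive integers and $g,k\ge1$, then
\begin{equation}\label{eq:core}
 \frac{(1-q^{g\alpha\beta})(1-q^{gk})}{(1-q^{g\alpha})(1-q^{g\beta})}
\end{equation}
satisfies \eqref{eq:D} and is a polynomial. It violates \eqref{eq:H} when
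$k\notin\sg{\alpha,\beta}$. The same configuration occurs in Ivlev's weight
system in singularity theory, although there the full product has
nonnegative coefficients; see~\cite[Example~5.1]{HZ}. We complete
\eqref{eq:core} to a product $G_{\ba,m}$ using three geometric sums, chosen
so that $gk$ is still not a sum of weights.

For an integer $t\ge3$, define
\begin{gather*}
 g=3t^2+2t+1,\qquad \alpha=3t-1,\qquad \beta=6t+1,\\
 k=\alpha\beta-4\alpha-\beta=18t^2-21t+2,\qquad z=k+\alpha=6g-5\beta,\\
 y=tz+g,\qquad x=z+g(4\alpha+\beta),\qquad m=gk-z,
\end{gather*}
and let $W=\{z,g\alpha,g\beta,y,x\}$.

\begin{lemma}\label{lem:family}
We have $\gcd(\alpha,\beta)=\gcd(g,z)=1$ and $gk\notin\sg W$. Moreover,
\begin{equation}\label{eq:degrees}
\begin{gathered}
 m+z=gk,\qquad m+x=g\alpha\beta,\qquad m+g\alpha=(g-1)z,\\
 m+g\beta=(3t+2)y,\qquad m+y=(t-1)x.
\end{gathered}
\end{equation}
\end{lemma}
\begin{proof}
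The integer $\beta$ is prime to $3$. Since $\beta=2\alpha+3$ and
$(2t+1)\beta=4g-3$, it is prime to both $\alpha$ and $g$. Also
$5\nmid g$, because $3g=(3t+1)^2+2$ and $-2$ is not a square modulo $5$.
Hence $z=6g-5\beta$ is prime to $g$.

The first three identities in \eqref{eq:degrees} are immediate from the
definitions. For the fourth, use $g-1=t(3t+2)$ and $\beta-\alpha=3t+2$ to
write
\[
 m+g\beta=(g-1)z+g(\beta-\alpha)=(3t+2)(tz+g).
\]
For the fifth, note that $t(4\alpha+\beta)=18t^2-3t=\alpha\beta+1$. Thus
\[
 tx=tz+g+g\alpha\beta=y+m+x.
\]

Suppose that $gk\in\sg W$. Since $x\in\sg{z,g\alpha,g\beta}$, there are
$i,j\in\NN$ and $\gamma\in\sg{\alpha,\beta}$ with
\[
 gk=iz+jy+g\gamma=(i+tj)z+g(j+\gamma).
\]
As $z$ is prime to $g$, this forces $g\mid i+tj$. On the other hand,
$(i+tj)z\le gk<gz$. Hence $i=j=0$ and $k\in\sg{\alpha,\beta}$. It follows
that $\alpha\beta=u\alpha+v\beta$ with integers $u,v\ge1$. This is
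impossible, since coprimality would give $\beta\mid u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Modulo $g$, the integers $z,g\alpha,g\beta,y,x$ are congruent to
$z,0,0,tz,z$. Since $z$ is a unit modulo $g$, $1<t<g$, $\alpha<\beta$ and
$z<x$, the five integers are distinct. The least is $z$, because
$z<6g<g\alpha$. The greatest is $x$, because $x>g\beta$ and
\[
 x=54t^3+45t^2-6t-2>18t^3-15t^2+3t+1=y.
\]
Put $n=x$, and let $\ba\in\{0,1\}^n$ be the indicator function of $W$.
By \eqref{eq:degrees},
\[
 G_{\ba,m}(q)=
 \frac{(1-q^{g\alpha\beta})(1-q^{gk})}{(1-q^{g\alpha})(1-q^{g\beta})}
 \cdot\frac{1-q^{(g-1)z}}{1-q^z}
 \cdot\frac{1-q^{(3t+2)y}}{1-q^y}
 \cdot\frac{1-q^{(t-1)x}}{1-q^x}.
\]
Each of the four factors is a polynomial. The least member of $W+m$ is
$gk$, so as power series
\[
 G_{\ba,m}(q)\equiv\frac{1-q^{gk}}{\prod_{w\in W}(1-q^w)}
 \pmod{q^{gk+1}}.
\]
Since $gk\notin\sg W$, the coefficient of $q^{gk}$ is $-1$.

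Finally, $m=(t-1)n-y>(t-2)n\ge n$. For $t\ge3$ we have $n\le69t^3$, and
therefore $t-2\ge t/3>n^{1/3}/13$. Letting $t$ vary gives infinitely many
$n$.
\end{proof}

\begin{example}
The product \eqref{eq:small} has weights $W=\{35,47,91,169,208\}$ and
$m=247$. It factors as
\[
 \frac{(1-q^{455})(1-q^{294})}{(1-q^{35})(1-q^{91})}\,
 (1+q^{47}+q^{94}+\cdots+q^{235})(1+q^{169})(1+q^{208}).
\]
The first factor is \eqref{eq:core} with $(g,\alpha,\beta,k)=(7,5,13,42)$,
so the product is a polynomial.

Since $208=47+2\cdot35+91$, a representation of $294$ by $W$ would give
$294=47i+169j+7\gamma$ with $i,j\in\NN$ and $\gamma\in\sg{5,13}$. Then
$j\le1$ and $5i+j\equiv0\pmod7$. If $j=1$, then $i\ge4$, and the right side
is at least $357$. If $j=0$, then $7\mid i$ and $47i\le294$, so $i=0$ and
$\gamma=42$. But $42\notin\sg{5,13}$. Thus $294\notin\sg W$, and clearly
$294-282=12\notin\sg W$. Modulo $q^{295}$, the numerator of
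\eqref{eq:small} is $1-q^{282}-q^{294}$. The coefficient of $q^{294}$ in
the product is therefore $-1$.
\end{example}

Theorem~\ref{thm:false} and the bound of~\cite{GLY} place the true range
of validity of \eqref{eq:conj}, for unrestricted $\ba$, between the orders
$n^{4/3}$ and $n^2$. We have not determined its exact order.

\end{document}
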